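\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\by}{{\bf y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
{\bf How far can the parameter $\xi$ of neutrino oscillations be varied?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

\begin{abstract}
The quantity $\xi$, which describes the energy splitting of neutrino mass
eigenstates, obeys an optimal inequality valid for any source and any
measurement of the recoil. In pion decay the average $\xi$ is confined to an
interval set by an uncertainty product of the pion. For a thermal pion at rest
$\xi$ is determined by the width of the neutrino line, whereas a sufficiently
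elongated pion packet allows equal mean momenta in every outcome.
\end{abstract}

The energies and momenta of oscillating neutrinos have been discussed many
times (see, e.g., \cite{Kayser}--\cite{Paradox}). Giunti and Kim \cite{GK}
wrote them as
\begin{equation}
E_j=E+(1-\xi)\,m_j^2/2E\;,\qquad p_j=E-\xi\,m_j^2/2E\;, \label{GK}
\end{equation}
so that $\xi=1$ means equal energies and $\xi=0$ equal momenta. Tsukerman
\cite{Ts} objected that $\xi$ is not at our disposal. For the decay
$\pi\to\mu\nu$ at rest the conservation laws give
\begin{equation}
\xi=\tfrac12\,(1+m_\mu^2/m_\pi^2)\simeq0.79\;, \label{xi0}
\end{equation}
which excludes both special values. Giunti \cite{G1} found how $\xi$ changes
under boosts along the beam, and concluded that no such boost equalizes the
momenta in a two-body decay.

These arguments assume a sharp pion momentum. In ref.~\cite{G2} $\xi$ was
calculated for spherical Gaussian packets of the parent and of the recoil
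particles. For a pion at rest the result lies between (\ref{xi0}) and 1,
depending on the width of the muon packet (the $\xi$ of ref.~\cite{G2} is our
$1-\xi$). More general packets were treated in \cite{AK,NN}, and it was stressed
in \cite{AS} that mean energies and momenta are conserved only approximately. We
know of no restriction on $\xi$ established for arbitrary states and
measurements.

This note gives such a restriction and shows that it is optimal. Statement (A)
below is exact and applies to any production process. Statement (B) gives the
range of the average $\xi$ in a two-body decay in any frame. Statement (C)
concerns single outcomes, and settles when each of the two exclusions of
ref.~\cite{Ts} survives a measurement of the muon.

As in ref.~\cite{G2}, we define $\xi$ through mean energies. Take two masses
$m_1<m_2$ and a reference energy $E$, and put $\delta_j=m_j^2/2E$,
$\delta=\delta_2-\delta_1$. The amplitude for emitting $\nu_j$ towards the
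detector with energy $E+\eps$ is a vector $\Phi_{ji}(\eps)$ in the state space
of the recoil. The label $i$ runs over whatever is summed incoherently, such as
the components of a mixed initial state. We normalize
$\sum_i\int d\eps\,\|\Phi_{ji}\|^2=1$ for each $j$ and assume finite energy
variances.

A general measurement of the recoil is a family of operators $F_r\ge0$ with
$\sum_rF_r=1$. Sums stand for integrals if the outcome $r$ is continuous. The
joint distribution of $r$ and $\eps$ is
\begin{equation}
P_j(r,\eps)=\sum_i\langle\Phi_{ji}(\eps)|F_r|\Phi_{ji}(\eps)\rangle\;.
\end{equation}
Let $q_{jr}=\int P_j\,d\eps$, and let $\eps_{jr}$ be the mean of $\eps$ for
given $j$ and $r$. The value of $\xi$ in the outcome $r$, and the weight of this
outcome, are defined by
\begin{equation}
\eps_{2r}-\eps_{1r}=(1-\xi_r)\,\delta\;,\qquad
h_r=\frac{2q_{1r}q_{2r}}{q_{1r}+q_{2r}}\;. \label{def}
\end{equation}
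Outcomes with $h_r=0$ are omitted. We write $\xi_0$ for the value obtained
without any measurement.

Two more quantities characterize the source. One is the variance $\sigma^2$ of
$\eps$ in the equal mixture of the two spectra. The other is
\begin{equation}
V=\sum_i\int d\eps\,|\langle\Phi_{1i}(\eps)|\Phi_{2i}(\eps)\rangle|\le1\;.
\end{equation}
The time-integrated interference term at a distance $L$ is
$\sum_i\int d\eps\,\langle\Phi_{1i}|\Phi_{2i}\rangle e^{i(p_2-p_1)L}$. Thus $V$
is an upper bound on the visibility of the oscillations.

\medskip\noindent
{\bf (A)} {\it For any source, any measurement of the recoil and any set $S$ of
its outcomes,}
\begin{equation}
\Big|\sum_{r\in S}h_r(1-\xi_r)-\frac{1-\xi_0}{2}\Big|
\le\frac{\sigma\sqrt{1-V^2}}{\delta}\;,\qquad
V^2\le\sum_rh_r\le1\;. \label{A}
\end{equation}
\medskip

To prove this, put $P=(P_1+P_2)/2$ and $D=(P_2-P_1)/(P_2+P_1)$. Averages are
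taken with $P$, and a subscript $r$ denotes conditioning on the outcome, whose
probability is $q_r=(q_{1r}+q_{2r})/2$. We have $\langle D\rangle=0$ and
\[
\langle D\rangle_r=\frac{q_{2r}-q_{1r}}{2q_r}\;,\quad
\langle\eps\rangle_r=\frac{q_{2r}\eps_{2r}+q_{1r}\eps_{1r}}{2q_r}\;,\quad
\langle\eps D\rangle_r=\frac{q_{2r}\eps_{2r}-q_{1r}\eps_{1r}}{2q_r}\;.
\]
It follows that
\begin{equation}
2q_r\Cov_r(\eps,D)=h_r(1-\xi_r)\delta\;,\qquad
2\,\Cov(\eps,D)=(1-\xi_0)\delta\;. \label{cov}
\end{equation}
For any $\lambda>0$ one has
$\pm4\,\Cov_r(\eps,D)\le\Var_r(\lambda\eps\pm D/\lambda)$. Multiply by $q_r$ and
sum over $S$. The mean conditional variance does not exceed the total variance,
so
\begin{equation}
\pm2\delta\sum_{r\in S}h_r(1-\xi_r)\le
\lambda^2\sigma^2+\langle D^2\rangle/\lambda^2\pm(1-\xi_0)\delta\;. \label{lam}
\end{equation}
The infimum over $\lambda$ of the first two terms on the right is
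$2\sigma\langle D^2\rangle^{1/2}$. Next, the Schwarz inequality gives
$\sqrt{P_1P_2}\ge\sum_i|\langle\Phi_{1i}|F_r|\Phi_{2i}\rangle|$. Since
$\sum_rF_r=1$,
\begin{equation}
V\le\sum_r\int d\eps\,\sqrt{P_1P_2}=\big\langle\sqrt{1-D^2}\,\big\rangle
\le\sqrt{1-\langle D^2\rangle}\;. \label{fid}
\end{equation}
Together with (\ref{lam}) this proves the first inequality in (\ref{A}). The
second follows from $h_r=q_r(1-\langle D\rangle_r^2)$ and
$\sum_rq_r\langle D\rangle_r^2\le\langle D^2\rangle$.

For general amplitudes no stronger bound in terms of $\xi_0$, $\sigma$ and $V$
exists. Let $0<V<1$, $d=\sqrt{1-V^2}$ and $c=(1-\xi_0)\delta/2\sigma d$. Taking
$S$ empty in (\ref{A}) shows that $|c|\le1$. Put $b=\sqrt{2-2c}$, and for
$r,s=\pm1$ take infinitely narrow lines at $\eps=\sigma(s+br)$ with weights
\[
P_{1,2}=\tfrac14\,(1\mp ds)(1-brs/2)\;.
\]
Let $\Phi_j=\sum_r\sqrt{P_j}\,|r\rangle$ and $F_r=|r\rangle\langle r|$, with
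orthonormal $|r\rangle$. Then $D=ds$ and $\langle s\rangle_r=-br/2$, and the
prescribed $\xi_0$, $\sigma$, $V$ are reproduced. Moreover,
$\Cov_r(\eps,D)=\sigma d(1+c)/2$, so by (\ref{cov}) the upper bound is reached
when $S$ contains both outcomes. The reflection $\eps\to-\eps$ gives the lower
bound.

The ingredients of the proof are known in other settings. The first step of
(\ref{fid}) is the usual comparison of classical and quantum overlaps \cite{FC}.
The last step, and the unconditional case of (\ref{A}), correspond to
statistical inequalities given in \cite{Ni}. Extrema of quadratic functions of
conditional means are studied in the theory of information disclosure, where
linear signals are known to be optimal for Gaussian variables \cite{RS}.

We now turn to the decay $\pi\to\mu\nu$; any other two-body decay is treated in
the same way. We use the narrow-packet approximation of ref.~\cite{G2}: the
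matrix element is constant, and energies are linear in the momentum deviations.
The shapes of the packets are arbitrary.

Let $\bn$ be the direction to the detector. Let $\bka$ and $\bk$ be the
deviations of the pion and muon momenta from values that satisfy the
conservation laws with a massless neutrino of momentum $E\bn$. Denote the
corresponding velocities by $\bv_\pi$ and $\bv_\mu$. For a pion with wave
function $\varphi$, integration over the decay vertex gives
\begin{equation}
\Phi_j(\eps;\bk)=N\varphi(\bka)\,w(\omega)\;,\quad
\bka=\bk+(\eps-\delta_j)\bn\;,\quad
\omega=\eps+\bv_\mu\!\cdot\bk-\bv_\pi\!\cdot\bka\;. \label{amp}
\end{equation}
Here $w$ is the Fourier transform of a smooth time window in which decays are
accepted. The density $|w|^2$ has mean zero and variance $\gamma^2$. The limit
$\gamma\to0$ is the one used in \cite{G2}; like that calculation, it neglects
the natural width of the pion and the spreading of the packets.

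Introduce
\begin{equation}
\xi_\pi=\frac1{1-\bn\cdot\bv_\pi}\;,\quad
\xi_\mu=\frac1{1-\bn\cdot\bv_\mu}\;,\quad
\bu=\bv_\pi-\bv_\mu\;,
\end{equation}
so that $\xi_\pi\xi_\mu\,\bn\cdot\bu=\xi_\pi-\xi_\mu$. The change of variables
$(\bk,\eps)\to(\bka,\omega)$ has a constant Jacobian. Hence $N$ does not depend
on $j$, and $\bka$ and $\omega$ are independently distributed. Solving
(\ref{amp}) for $\eps$, we find
\begin{equation}
\eps=\xi_\mu(\omega+\bu\cdot\bka)+(1-\xi_\mu)\delta_j\;. \label{eps}
\end{equation}
Therefore $\xi_0=\xi_\mu$ for every pion state. At rest this is (\ref{xi0}), so
the number of ref.~\cite{Ts} is the value of $\xi$ when the muon is ignored.

Let $\sigma_u^2$ be the variance of $\bu\cdot\bka$. Define a length $\ell$ by
\begin{equation}
\ell^2=\inf\sum_ic_i\,\Var_{\varphi_i}(\bn\cdot{\bf x})\;,
\end{equation}
where ${\bf x}$ is the pion position and the infimum is over all decompositions
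$\sum_ic_i|\varphi_i\rangle\langle\varphi_i|$ of the pion state. (The quantity
$4\ell^2$ is a quantum Fisher information \cite{TP}, but we do not need this.)
For a pure state $\ell$ is the size of the packet along the beam. Classical
ignorance of its position does not increase $\ell$. We assume that $\ell$ and
$\sigma_u$ are finite.

\medskip\noindent
{\bf (B)} {\it For any pion state, any measurement of the muon and any set $S$
of outcomes,}
\begin{equation}
\Big|\sum_{r\in S}h_r(\xi_\pi-\xi_r)-\frac{\xi_\pi-\xi_\mu}2\Big|\le
\xi_\pi\ell\sqrt{\xi_\mu^2(\sigma_u^2+\gamma^2)
+\tfrac14(\xi_\pi-\xi_\mu)^2\delta^2}\;, \label{B1}
\end{equation}
{\it and $1-\sum_rh_r\le(\xi_\pi\ell\delta)^2$. In the limit $\gamma,\delta\to0$
the average $\bar\xi=\sum_rh_r\xi_r/\sum_rh_r$ thus satisfies, uniformly in the
measurement,}
\begin{equation}
\Big|\bar\xi-\frac{\xi_\pi+\xi_\mu}2\Big|\le\xi_\pi\xi_\mu\,\ell\,\sigma_u\;.
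\label{B2}
\end{equation}
{\it If the pion state is a real Gaussian packet, or a mixture of its spatial
translates, every value in this interval is attained in the same limit. It is
enough to measure one component of the muon momentum, and all $\xi_r$ are then
equal.}
\medskip

Indeed, replace $\eps$ by $\eta=\eps-(1-\xi_\pi)\delta_j$ and put
$\by=\bk+\eta\bn$. Then (\ref{amp}) becomes
\begin{equation}
\Phi_j=N\varphi(\by-\xi_\pi\delta_j\bn)\,w(\omega)\;,\qquad
\omega=\eta/\xi_\mu-\bu\cdot\by\;. \label{shift}
\end{equation}
The neutrino mass now enters only through a translation of the pion momentum.

The proof of (A) applies to $\eta$ without change. The splitting of its mean is
$(\xi_\pi-\xi_r)\delta$ in the outcome $r$, and $(\xi_\pi-\xi_\mu)\delta$
without a measurement. By (\ref{eps}), its variance in the equal mixture is the
expression under the root in (\ref{B1}). Integrating over $\omega$ and $\by$,
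and using $\cos t\ge1-t^2/2$, we obtain for any decomposition of the pion state
\[
V\ge\sum_ic_i\,\big|\langle\varphi_i|e^{i\xi_\pi\delta\,\bn\cdot{\bf x}}
|\varphi_i\rangle\big|
\ge1-\tfrac12\,\xi_\pi^2\delta^2\sum_ic_i\Var_{\varphi_i}(\bn\cdot{\bf x})\;.
\]
Insert $1-V^2\le2(1-V)$ in (\ref{A}) and take the infimum over decompositions.
This proves (\ref{B1}) and the bound on the weights, and (\ref{B2}) follows.

For the last part of (B), let $\varphi\propto\exp(-\bka\cdot C^{-1}\bka/4)$ with
a real positive matrix $C$. Then $\sigma_u^2=\bu\cdot C\bu$ and
$4\ell^2\le\bn\cdot C^{-1}\bn$, also for a mixture of translates. Take a
Gaussian window. For any vector $\ba\ne0$, measure the component
\[
r=[\ba+\xi_\pi(\ba\cdot\bn)\bu]\cdot\bk=\ba\cdot\by-\xi_\pi(\ba\cdot\bn)\,\omega
\]
of the muon momentum. The variables $r$ and $\eta=\xi_\mu(\omega+\bu\cdot\by)$
are jointly Gaussian. The mass changes only the mean of $\by$, which is
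$\xi_\pi\delta_j\bn$. The conditional mean of $\eta$ is
$\langle\eta\rangle+(r-\langle r\rangle)\Cov(\eta,r)/\Var\,r$, and therefore
\begin{equation}
\xi_r=\xi_\mu+\xi_\pi\xi_\mu\,(\ba\cdot\bn)\,
\frac{\ba\cdot C\bu-\xi_\pi(\ba\cdot\bn)\gamma^2}
{\ba\cdot C\ba+\xi_\pi^2(\ba\cdot\bn)^2\gamma^2}\;. \label{lin}
\end{equation}
This depends neither on $r$ nor on the masses.

Put $\tilde\bn=C^{-1/2}\bn$ and $\tilde\bu=C^{1/2}\bu$. At $\gamma=0$ the
coefficient of $\xi_\pi\xi_\mu$ in (\ref{lin}) is the Rayleigh quotient, at the
vector $C^{1/2}\ba$, of the matrix
$(\tilde\bn\tilde\bu^T+\tilde\bu\tilde\bn^T)/2$. The extreme eigenvalues of this
matrix are $(\bn\cdot\bu\pm|\tilde\bn||\tilde\bu|)/2$. As $\ba$ varies, $\xi_r$
therefore covers the interval
\[
\tfrac12(\xi_\pi+\xi_\mu)\pm\tfrac12\,\xi_\pi\xi_\mu|\tilde\bn||\tilde\bu|\;.
\]
Since $|\tilde\bn||\tilde\bu|\ge2\ell\sigma_u$, it contains the interval
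(\ref{B2}), and so coincides with it. This completes the proof. By continuity,
each interior value is attained exactly at sufficiently small nonzero $\gamma$.

Consider now a pion with zero mean momentum. Then $\xi_\pi=1$ and $\bu=v\bn$,
where $v$ is the muon speed and $\xi_0=1/(1+v)$ is given by (\ref{xi0}). If
$\sigma_p$ is the spread of the pion momentum along the beam, (\ref{B2}) reads
\begin{equation}
\Big|\bar\xi-\frac{1+\xi_0}2\Big|\le(1-\xi_0)\,\ell\,\sigma_p\;. \label{rest}
\end{equation}
The uncertainty relation gives $\ell\sigma_p\ge1/2$. Equality holds for a
thermal pion, by which we mean a mixture of translates of a spherical Gaussian
packet. In that case $\xi_0\le\bar\xi\le1$ for every measurement, whatever the
size of the source.

On the other hand, $\bar\xi=0$ requires
\begin{equation}
\ell\,\sigma_p\ge\frac{3m_\pi^2+m_\mu^2}{2(m_\pi^2-m_\mu^2)}\simeq4.2\;,
\label{thr}
\end{equation}
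and for real Gaussian packets this condition is also sufficient. A packet with
axis ratio $\beta$, tilted by $45^\circ$ to the beam, has
$\ell\sigma_p=(\beta+1/\beta)/4$. For $\beta\ge17$, a suitable component of the
muon momentum thus gives equal mean momenta of $\nu_1$ and $\nu_2$ in every
outcome, in the pion rest frame. Larger $\beta$ gives any real value of $\xi$.

It remains to examine single outcomes, which (\ref{rest}) restricts only on
average. We keep the pion at rest, direct the $z$ axis along $\bn$ and set
$\gamma=0$. Then $k_z=\eps/v$ and $\kappa_z=x-\delta_j$, where
$x=\eps/(1-\xi_0)$. Let $\rho(x)$ be the operator on transverse momenta obtained
from the pion density matrix by setting $\kappa_z=\kappa_z'=x$. Its trace $f(x)$
is the distribution of $\kappa_z$. We assume that $\rho(x)$ is continuous in
trace norm and that $f$ is positive, with finite variance.

By (\ref{amp}), the neutrino spectrum in a given outcome is proportional to
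\begin{equation}
I_j(x)=\Tr\,[\,G(x)\,\rho(x-\delta_j)\,]\;, \label{I}
\end{equation}
where $G(x)\ge0$ does not depend on $j$. Projection on a muon packet $\chi$
gives the rank-one operator built from $\chi(\bk_\perp,\eps/v)$. A filter in
$k_z$ gives a multiple of the unit operator, and $G=1$ means no selection. Every
bounded $G(x)\ge0$ is produced, up to a factor, by an $F_r$ that commutes with
$k_z$. We admit all such $G$ for which neither spectrum vanishes identically.

\medskip\noindent
{\bf (C)} {\it (i) If $\rho(x)=f(x)\rho_\perp$ with Gaussian $f$, as for a
thermal pion, then in every outcome}
\begin{equation}
1-\xi_r=(1-\xi_0)\,\sigma_r^2/\sigma_0^2\;. \label{C}
\end{equation}
{\it Here $\sigma_0=(1-\xi_0)\sigma_p$ is the width of the unselected neutrino
line, and $\sigma_r^2$ is the energy variance in the outcome $r$, averaged over
$m_1^2\le m^2\le m_2^2$.}

{\it (ii) The value $\xi_r=1$ is absent for all outcomes and all pairs of masses
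if and only if $\rho(x)=f(x)\rho_\perp$ with a fixed $\rho_\perp$ and strictly
concave $\ln f$.}

{\it (iii) For every pion state and every pair of masses, each value
$\xi_r\le\xi_0$, including zero, is produced by some filter in $k_z$.}
\medskip

In case (i) put $g(x)=\Tr[G(x)\rho_\perp]$ and $s=m^2/2E$. The spectrum is
$g(x)f(x-s)\propto g(x)f(x)\exp(sx/\sigma_p^2)$. Hence
$d\langle x\rangle/ds=\Var\,x/\sigma_p^2$, a standard property of Gaussian
weights (cf.~\cite{HN}). Integration from $\delta_1$ to $\delta_2$ gives
(\ref{C}). For a Gaussian muon packet with momentum spread $\sigma_\mu$ it
reduces to
\[
1-\xi_r=\frac{v(1+v)\sigma_\mu^2}{\sigma_p^2+(1+v)^2\sigma_\mu^2}\;,
\]
in agreement with eq.~(2.62) of ref.~\cite{G2}.

For (ii) we use the ratio $\Lambda(x)=f(x-\delta_2)/f(x-\delta_1)$, whose
connection with log-concavity is classical \cite{Karlin}. If $\rho$ factorizes
and $\ln f$ is strictly concave, then $I_2=\Lambda I_1$ with strictly increasing
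$\Lambda$. Thus
\[
\langle x\rangle_2-\langle x\rangle_1=\Cov_1(x,\Lambda)/\langle\Lambda\rangle_1>0\;,
\]
that is, $\xi_r<1$.

Conversely, suppose that $\xi_r=1$ never occurs. The outcomes $(1-t)G+t$,
$0\le t\le1$, join any $\xi_r$ continuously to $\xi_0<1$, so all $\xi_r$ are
below 1. Concentrate $G$ in two shrinking intervals around $x<x'$, with values
$A$ and $A'$ bounded below by positive constants. In the limit, the relative
weight of $x'$ cannot be smaller for $\nu_2$ than for $\nu_1$:
\begin{equation}
\frac{\Tr[A'\rho(x'-\delta_2)]}{\Tr[A'\rho(x'-\delta_1)]}\ge
\frac{\Tr[A\rho(x-\delta_2)]}{\Tr[A\rho(x-\delta_1)]}\;. \label{two}
\end{equation}
Let $x'\to x$ and interchange $A$ and $A'$. The ratio is then seen to be
independent of $A$, and so equals $\Lambda(x)$. Hence $\rho/f$ is the same at
$x-\delta_1$ and $x-\delta_2$. Since $x$ and the masses are arbitrary, $\rho/f$
is constant.

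For $A=A'=1$, (\ref{two}) says that $\Lambda$ is nondecreasing for all masses,
so $\ln f$ is concave. If it were linear on some interval, a narrow filter would
give $I_2\propto I_1$ for close enough masses, and hence $\xi_r=1$. This proves
(ii).

For (iii), take a filter with two narrow windows at $x<x'$, and put
$Q=\Lambda(x')/\Lambda(x)$. Choose their heights so that the odds of $x'$
against $x$ are $Q^{-1/2}$ for $\nu_1$. They are then $Q^{1/2}$ for $\nu_2$, and
as the windows shrink
\begin{equation}
\langle x\rangle_2-\langle x\rangle_1\to(x'-x)\,\frac{\sqrt Q-1}{\sqrt Q+1}\;.
\label{far}
\end{equation}
There is a point $x'$ with $\Lambda(x')>1$, and there are arbitrarily large
negative $x$ with $\Lambda(x)<1$. Otherwise the integrals of $f$ over successive
intervals of length $\delta$ would be nondecreasing towards $+\infty$ or towards
$-\infty$, respectively, which is impossible. Along such $x$ one has
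$Q>\Lambda(x')>1$, so (\ref{far}) grows without bound. Thus $\xi_r$ is unbounded
below, and the filters $(1-t)G+t$ supply all values up to $\xi_0$. This proves
(iii).

For a thermal pion, (\ref{C}) shows that equal momenta need
$\sigma_r^2\simeq4.7\,\sigma_0^2$. At small $\delta$ this is achieved by keeping
the two wings $|x|>1.73\,\sigma_p$ of the line, about $8\%$ of the decays.

None of these measurements changes the oscillation probability summed over
outcomes, because $\sum_rF_r=1$. What they change is the division of the mass
splitting between energy and momentum, and (\ref{A}) limits this change exactly
and for every source. Within the narrow-packet approximation, the exclusion of
equal energies made in ref.~\cite{Ts} survives all selections precisely for the
states in (C)(ii), while the exclusion of equal momenta survives for no state.
For a given thermal source $\xi$ is still not an extra parameter, since by
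(\ref{C}) it is known as soon as the width of the neutrino line is known.

\end{document}
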